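\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

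\begin{document}

\title[The spectrum of perfect additive complements]
{Dimension, measure and gaps of the spectrum of perfect additive complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{additive complements, Lagrange spectrum, Hausdorff dimension, Lebesgue measure, oriented percolation}
\subjclass[2020]{Primary 11B34, Secondary 11J06, 28A80}

\begin{abstract}
Perfect additive complements are pairs $A,B$ of infinite sets of non-negative integers which represent each non-negative integer exactly once as $a+b$. The values of $\limsup A(x)B(x)/x$ form a Lagrange-like spectrum $\fL\subseteq[\frac32,2]$. We prove that the Hausdorff and box-counting dimensions of $[\frac32,\alpha]\cap\fL$ agree and are continuous in $\alpha$, which solves a problem of B\'ar\'any, Fang and S\'andor. We also show that the largest interval $[c_0,2]$ in $\fL$ satisfies $1.749996<c_0\le\frac74$, that $\frac74$ is nevertheless a Lebesgue density point of $\fL$, and that $\fL$ has measure zero up to $\frac{122}{71}$.
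\end{abstract}

\maketitle

\section{\bf Introduction}

Write $\ZZ_{\ge m}$ for the set of integers which are at least $m$, and put $\ZZ^+=\ZZ_{\ge1}$. Infinite sets $A,B\subseteq\ZZ_{\ge0}$ are \emph{perfect additive complements} if for each $n\in\ZZ_{\ge0}$ the equation $n=a+b$ has exactly one solution with $a\in A$ and $b\in B$. Let $A(x)=|A\cap[0,x]|$ and $B(x)=|B\cap[0,x]|$.

Every such pair arises from a mixed radix system with bases $m_1,m_2,\ldots\in\ZZ_{\ge2}$: one of the sets uses the digits in even positions, and the other uses those in odd positions, see Fang and S\'andor \cite{FS}. Ma expressed the growth of $A(x)B(x)$ in terms of the bases.

\begin{theoremA}\cite[Lemma 2.1]{Ma}
The perfect additive complements with bases $m_1,m_2,\ldots$ satisfy
$$
\limsup_{x\to\infty}\frac{A(x)B(x)}{x}=\limsup_{k\to\infty}\frac{2}{1+D_k},\qquad\text{where } D_0=0,\quad D_k=\frac{1-D_{k-1}}{m_k}.
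$$
\end{theoremA}

The set of all these values,
$$
\fL=\left\{\limsup_{k\to\infty}\frac{2}{1+D_k}:(m_i)\in\ZZ_{\ge2}^{\ZZ^+}\right\}\subseteq\left[\frac32,2\right],
$$
was introduced by B\'ar\'any, Fang and S\'andor as an analogue of the Lagrange spectrum. (The bounds $\frac32$ and $2$ have recently been extended to almost perfect additive complements by van Doorn, Liu and Tang \cite{DLT}.) The following description of $\fL$ is known.

\begin{theoremB}\cite[Theorem 1.1]{BFS}\mbox{}
\begin{enumerate}
\item $\fL$ is a closed set.
\item Below its smallest accumulation point $\gamma_0=1.6268\ldots$, the set $\fL$ consists of an explicit increasing sequence.
\item The Freiman-like constant $c_0=\inf\{c:[c,2]\subseteq\fL\}$ satisfies $\frac{12}{7}\le c_0\le\frac74$.
\item $[\frac32,\frac{17}{10}]\cap\fL$ is a Lebesgue null set.
\end{enumerate}
\end{theoremB}

Let $\lambda$ be the Lebesgue measure, let $\dim_H$ and $\overline{\dim}_B$ be the Hausdorff and the upper box-counting dimension, and put
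$$
d(\alpha)=\dim_H\left(\left[\tfrac32,\alpha\right]\cap\fL\right).
$$
Two problems are posed in \cite{BFS}. Problem 1.2 there asks for the value of $c_0$, and in particular whether it is $\frac74$. Problem 1.3 asks whether $d$ is continuous, and whether it also gives the upper box-counting dimension. We answer both parts of the second problem in the affirmative, and we strengthen the last two claims of Theorem~B.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item\label{it:dim} We have $d(\alpha)=\overline{\dim}_B\left([\frac32,\alpha]\cap\fL\right)$ for every $\alpha\in[\frac32,2]$, and $d$ is continuous on $[\frac32,2]$.
\item\label{it:holder} We have $d(\alpha)>0$ if and only if $\alpha>\gamma_0$. The function $d$ is H\"older continuous on every compact subinterval of $(\gamma_0,2]$, but not at $\gamma_0$.
\item\label{it:freiman} We have $1.749996<c_0\le\frac74$. Moreover, $c_0=\frac74$ if and only if $[\frac32,\frac74]\cap\fL$ is nowhere dense. The set $[\frac32,\frac{92}{53}]\cap\fL$ is nowhere dense.
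\item\label{it:density} The number $\frac74$ is a Lebesgue density point of $\fL$. In particular, for some $\delta>0$ the set $[\frac32,\frac74-\delta]\cap\fL$ has positive Lebesgue measure.
\item\label{it:null} We have $d(\frac{122}{71})<1$. In particular, $[\frac32,\frac{122}{71}]\cap\fL$ has Lebesgue measure zero.
\end{enumerate}
\end{theorem}

The constants are ordered as follows:
$$
\frac{17}{10}<\frac{12}{7}=1.7142\ldots<\frac{122}{71}=1.7183\ldots<\frac{92}{53}=1.7358\ldots<\frac74.
$$

For the classical Lagrange spectrum, the counterpart of Theorem~\ref{thm:main}\eqref{it:dim} is a theorem of Moreira \cite{Moreira}. We borrow from him the idea of placing a Cantor set in the spectrum by inserting a fixed extremal word. We compare $\fL$ with sets of points whose orbits avoid a hole. For expanding maps of the circle and for piecewise monotone maps, the dimension of such sets was studied by Urba\'nski \cite{Urbanski}, Raith \cite{Raith}, and Carminati and Tiozzo \cite{CT}, and our way of cutting orbits is inspired by the Markov diagram of Hofbauer \cite{Hofbauer}. These results do not cover our setting, because the iterated function system behind $\fL$ has overlaps and a point may have many orbits. We handle this by counting maps instead of words, and by using that the maps have only polynomially many contraction ratios at each scale.

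The overlaps are also the reason for Theorem~\ref{thm:main}\eqref{it:density}. Its proof is an oriented percolation argument for the array $(2^a3^bx \bmod 1)$, based on multi-scale renormalization. This is a standard method for dependent percolation, see for instance Baldasso and Teixeira \cite{BT}. The closest result we know of is in the recent preprint \cite{SS}, where maps of ratios $4^{-s}$ and $3^{-s}$ are used to construct self-similar subsets of the line with positive measure and empty interior. That result concerns different maps and is not used here.

We do not determine $c_0$ exactly: Theorem~\ref{thm:main} shortens its possible range from $\frac1{28}$ to less than $4\cdot10^{-6}$, but whether $c_0=\frac74$ remains open. The point where the measure becomes positive is also not determined. Put $\alpha_1=\min\{\alpha:d(\alpha)=1\}$ and $\alpha_2=\inf\{\alpha:\lambda([\frac32,\alpha]\cap\fL)>0\}$. Then Theorem~\ref{thm:main} gives $\frac{122}{71}<\alpha_1\le\alpha_2<\frac74$.

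\begin{problem}
Is $\alpha_1=\alpha_2$?
\end{problem}

\section{\bf Preliminaries}\label{sec:prelim}

We use the iterated function system of \cite{BFS}. For $m\in\ZZ_{\ge2}$ let $T_m(x)=\frac{1-x}{m}$. Each $T_m$ maps $J=[0,\frac12]$ into itself, and the interval $I=[\frac17,\frac37]$ satisfies
\begin{equation}\label{eq:I}
I=T_2(I)\cup T_3(I)\cup T_4(I).
\end{equation}
For a word $\ba=(a_1,\ldots,a_n)$ put $T_{\ba}=T_{a_1}\circ\cdots\circ T_{a_n}$; the empty word gives the identity. The map $f=T_{\ba}$ has the form
\begin{equation}\label{eq:form}
f(x)=\frac{p\pm x}{q},\qquad p\in\ZZ,\quad q=q(f)=a_1\cdots a_n.
\end{equation}
Hence two different maps with the same $q$ and the same orientation send any interval of length less than $1$ to disjoint intervals. If $N$ similarities of ratio $1/q$ send a compact interval to disjoint subintervals of it, then their attractor has Hausdorff dimension $\log N/\log q$, see \cite[Chapter 9]{Falconer}.

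For a family $\cA$ of maps of the form \eqref{eq:form} and for $s>0$, let
$$
Z_s(\cA)=\sum_{f\in\cA}q(f)^{-s}.
$$
Here a map is counted only once, even if several words represent it. Writing $\cA\circ\cB=\{f\circ f':f\in\cA,\ f'\in\cB\}$, we have $Z_s(\cA\circ\cB)\le Z_s(\cA)Z_s(\cB)$.

A \emph{path} with \emph{digits} $a_1,a_2,\ldots\in\ZZ_{\ge2}$ is a finite or infinite sequence $x_0,x_1,\ldots$ in $J$ such that
$$
x_k=1-a_kx_{k-1},\qquad\text{that is,}\qquad x_{k-1}=T_{a_k}(x_k).
$$
An infinite sequence $\underline a$ of digits belongs to exactly one path, namely $x_k=\Pi(\sigma^k\underline a)$, where $\sigma$ is the left shift and $\Pi(\underline a)=\lim_{n\to\infty}T_{a_1}\circ\cdots\circ T_{a_n}(0)$. For $t>0$, a \emph{$t$-path} is a path whose terms are all at least $t$. Its digits are at most $\frac{1-t}{t}$, and if it is infinite then its terms are at most $\frac{1-t}{2}$. Define
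$$
K_t=\{x:\text{some infinite $t$-path starts at }x\}.
$$
By \eqref{eq:I} we have $K_{1/7}=I$. Finally, let
$$
\cL=\left\{\liminf_{k\to\infty}D_k:(m_i)\in\ZZ_{\ge2}^{\ZZ^+}\right\}\subseteq\left[0,\frac13\right],\qquad h(t)=\dim_H\left(\cL\cap\left[t,\frac13\right]\right).
$$
Then $\fL=g(\cL)$ for $g(x)=\frac2{1+x}$, and $\cL$ is closed by Theorem~B. We put $\lambda_0=g^{-1}(\gamma_0)=0.2293\ldots$.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item\label{it:nec} If $x\in\cL$ and $x>0$, then $x\in K_x$. Consequently, $\cL\cap[t,\frac13]\subseteq K_t$ for $t>0$.
\item\label{it:per} The smallest term of an infinite path with periodic digits belongs to $\cL$.
\item\label{it:closing} Suppose that for every $\varepsilon>0$ there is a path $x_0,\ldots,x_n$ with $n\ge1$, $|x_0-x_n|\le\varepsilon$ and $|\min_kx_k-x|\le\varepsilon$. Then $x\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
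Let $x=\liminf D_k>0$. As $D_k\le1/m_k$, the sequence $(m_k)$ is bounded. Choose $k_j\to\infty$ such that $D_{k_j}\to x$ and the words $(m_{k_j},m_{k_j-1},\ldots,m_1)$ converge digitwise to a sequence $\underline a$. Then $\Pi(\underline a)=x$, and $\Pi(\sigma^n\underline a)=\lim_jD_{k_j-n}\ge x$ for every $n$. This proves the first claim.

For the second, let $\ba=(a_1,\ldots,a_n)$ be the period, and let $(m_i)$ repeat the word $(a_n,\ldots,a_1)$. The limit points of $(D_k)$ are then exactly the terms of the path.

For the third, let $\ba$ be the word of digits of $x_0,\ldots,x_n$, and let $y$ be the fixed point of $T_{\ba}$. Then $|y-x_n|\le\frac12|y-x_n|+|x_0-x_n|$, so $|y-x_n|\le2\varepsilon$. Thus for $0\le k\le n$ the $k$th term of the path with digits $\ba\ba\cdots$ is within $2\varepsilon$ of $x_k$. By the second claim, $x$ is within $3\varepsilon$ of the closed set $\cL$.
\end{proof}

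Theorem~\ref{thm:main} reduces to the next five statements about $\cL$.

\begin{theorem}\label{thm:dim}
For every $t\in[\frac17,\frac13]$ we have $h(t)=\overline{\dim}_B(\cL\cap[t,\frac13])=\overline{\dim}_BK_t$. Furthermore, for every $\varepsilon>0$ there are $C,\theta>0$ such that
\begin{equation}\label{eq:holder}
0\le h(t)-h(t')\le C(t'-t)^{\theta}\qquad\text{whenever }\tfrac17\le t<t'\le\tfrac13\text{ and }h(t)\ge\varepsilon.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:pos}
For every $n\ge4$ we have $h\big(\lambda_0-2^{-2^{n-2}}\big)\ge2^{-n-1}$.
\end{theorem}

\begin{theorem}\label{thm:gap}\mbox{}
\begin{enumerate}
\item\label{it:point} The number $t_*=\frac17\left(1+\frac{19}{9\cdot2^{17}}\right)$ does not belong to $\cL$.
\item\label{it:nowhere} The set $\cL\cap[\frac7{46},\frac13]$ is nowhere dense.
\item\label{it:dich} If $\cL\cap[\frac17,\frac13]$ has an interior point, then $[\frac17,\frac17+\delta]\subseteq\cL$ for some $\delta>0$.
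\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:density}
We have $\lambda\left([\frac17,\frac17+r]\setminus\cL\right)=o(r)$ as $r\searrow0$.
\end{theorem}

\begin{theorem}\label{thm:null}
We have $h(\frac{10}{61})<1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $g$ is decreasing and bi-Lipschitz on $J$, so $d(g(t))=h(t)$. It sends $\frac17$, $\frac7{46}$ and $\frac{10}{61}$ to $\frac74$, $\frac{92}{53}$ and $\frac{122}{71}$, respectively.

Since $K_{1/7}=I$, Theorem~\ref{thm:dim} gives $d=1$ on $[\frac74,2]$, and the two dimensions agree for every $\alpha$. By \eqref{eq:holder}, $h(t)-h(t')\le\max\{\varepsilon,C(t'-t)^\theta\}$ for all $t<t'$ in $[\frac17,\frac13]$. As $\varepsilon$ is arbitrary, $h$ is continuous, and \eqref{it:dim} follows.

The set $[\frac32,\gamma_0]\cap\fL$ is countable by Theorem~B, so $d(\gamma_0)=0$. Now \eqref{it:holder} follows from Theorem~\ref{thm:pos} and \eqref{eq:holder}. Claim \eqref{it:freiman} follows from Theorem~\ref{thm:gap} and Theorem~B, because $g(t_*)=\frac{16515072}{9437203}>1.749996$. Claim \eqref{it:density} follows from Theorem~\ref{thm:density} and $[\frac74,2]\subseteq\fL$, and \eqref{it:null} follows from Theorem~\ref{thm:null}.
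\end{proof}

\section{\bf Dimension of the spectrum}

In this section $t\in[\frac17,\frac13]$. The digits of a $t$-path are then at most $6$, and all words are taken over $\{2,\ldots,6\}$. Thus every $q(f)$ lies in $\cQ=\{2^a3^b5^c:a,b,c\in\ZZ_{\ge0}\}$. Note that
\begin{equation}\label{eq:zeta}
\sum_{q\in\cQ}q^{-s}=\prod_{p\in\{2,3,5\}}\frac1{1-p^{-s}}\le\frac{27}{s^3}\qquad\text{for }0<s\le2.
\end{equation}
Given a path, we write $f_{j,k}=T_{a_{j+1}}\circ\cdots\circ T_{a_k}$ and $q_{j,k}=a_{j+1}\cdots a_k$ for $j\le k$, so that $x_j=f_{j,k}(x_k)$. Let $\cF_t$ be the family of the maps $f_{0,n}$ of all finite $t$-paths $x_0,\ldots,x_n$, where $n\ge0$.

For $0<r<1$, the set $K_t$ is covered by the intervals $f(J)$ with $f\in\cF_t$ and $1/r\le q(f)<6/r$. These have length at most $r$, and there are at most $(6/r)^sZ_s(\cF_t)$ of them. Together with Lemma~\ref{lem:basic}\eqref{it:nec}, this gives
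\begin{equation}\label{eq:box}
h(t)\le\overline{\dim}_B\left(\cL\cap\left[t,\tfrac13\right]\right)\le\overline{\dim}_BK_t\le s\qquad\text{whenever }Z_s(\cF_t)<\infty.
\end{equation}
We will bound $Z_s(\cF_t)$ for every $s>h(t)$ by cutting paths into pieces of two kinds.

The pieces of the first kind are loops. For a compact interval $U$ of length less than $1$, let $\cG_t(U)$ consist of the maps $T_{\ba}$, where $\ba$ is a non-empty word such that $T_{\ba}(U)\subseteq U$ and $T_{\bv}(U)\subseteq[t,\infty)$ for every non-empty suffix $\bv$ of $\ba$.

\begin{lemma}\label{lem:loops}
For every $q$, at most $4q^{h(t)}$ maps $f\in\cG_t(U)$ satisfy $q(f)=q$.
\end{lemma}

\begin{proof}
Suppose that $n$ of these maps have the same orientation, and put $N=n^2$. It suffices to prove $N-2\le q^{2h(t)}$, since then $n\le2q^{h(t)}$. We may assume $N\ge4$.

The $n$ maps send $U$ to disjoint intervals. Composing them in pairs, we obtain words $\bw_1,\ldots,\bw_N$ as in the definition of $\cG_t(U)$, whose maps have ratio $q^{-2}$ and send $U$ to disjoint intervals. We number the words so that these intervals go from left to right. Let $\Lambda\subseteq U$ be the attractor of $\{T_{\bw_i}:1\le i\le N\}$, and let $\Lambda'$ be the attractor of $\{T_{\bw_i}:1<i<N\}$. Put
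$$
\tau=\min_{\bv}\min T_{\bv}(\Lambda),\qquad\tau'=\min_{\bv}\min T_{\bv}(\Lambda'),
$$
where $\bv$ runs over the non-empty suffixes of $\bw_1,\ldots,\bw_N$. Since $\Lambda'$ lies in the interior of the convex hull of $\Lambda$, we have $t\le\tau<\tau'$. Fix $\tau''\in(\tau,\tau')$. Following the coding of a point where $\tau$ is attained for sufficiently long, we find a concatenation $\bz$ of words $\bw_i$ with a non-empty suffix $\bz'$ such that $\max T_{\bz'}(U)\le\tau''$. Choose $r\in\ZZ^+$ with $2^{-r}<\tau'-\tau''$, let $\bw_2^r$ denote $r$ copies of $\bw_2$, and define
$$
\phi(y)=\min\{T_{\bv}(y):\bv\text{ is a non-empty suffix of }\bw_2^r\bz\}.
$$

Let $y=\Pi(\bw_{j_1}\bw_{j_2}\cdots)\in\Lambda'$, where $1<j_i<N$. Consider the periodic sequence with period $\bw_{j_1}\cdots\bw_{j_k}\bw_2^r\bz$, and let $y_k\in\Lambda$ be the initial term of its path. If a shift of this sequence starts inside one of $\bw_{j_1},\ldots,\bw_{j_k}$, then the corresponding term is at least $\tau'-2^{-r}>\tau''$. Indeed, replacing everything from $\bz$ onwards by $\bw_2\bw_2\cdots$ changes the term by at most $2^{-r}$ and makes it at least $\tau'$. On the other hand, the shift starting with $\bz'$ gives a term at most $\tau''$. So the smallest term of the path is $\phi(y_k)$, and $\phi(y_k)\ge\tau$. By Lemma~\ref{lem:basic}\eqref{it:per}, $\phi(y_k)\in\cL\cap[t,\frac13]$. Since $y_k\to y$ and $\cL$ is closed, we get $\phi(\Lambda')\subseteq\cL\cap[t,\frac13]$.

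The function $\phi$ has finitely many affine pieces, none of them constant. Therefore
$$
h(t)\ge\dim_H\phi(\Lambda')=\dim_H\Lambda'=\frac{\log(N-2)}{\log q^2}.\qedhere
$$
\end{proof}

The pieces of the second kind start very close to $t$. For $0<\eta<1$, let $\cR_t(\eta)$ be the family of maps $x\mapsto(p\pm x)/q$ with $p\in\ZZ$, $q\in\cQ$, $q\ge1/\eta$ and $|p-qt|\le7$. Along a $t$-path, the integer $p$ of the map $f_{j,k}$ satisfies $q_{j,k}x_j=p\pm x_k$. Hence
\begin{equation}\label{eq:inR}
q_{j,k}\ge1/\eta\ \text{ and }\ q_{j,k}(x_j-t)\le6\qquad\text{imply}\qquad f_{j,k}\in\cR_t(\eta).
\end{equation}
Each $q$ occurs for at most $30$ maps in $\cR_t(\eta)$. So for $0<s_0\le1$ and $s\ge s_0$, \eqref{eq:zeta} gives
\begin{equation}\label{eq:ZR}
Z_s(\cR_t(\eta))\le30\,\eta^{s_0/2}\sum_{q\in\cQ}q^{-s_0/2}\le C_0\,\eta^{s_0/2},
\end{equation}
where $C_0$ depends only on $s_0$.

\begin{proposition}\label{prop:Z}
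For every $s_0\in(0,1]$ there are $C_1,N>0$ such that
$$
Z_s(\cF_t)\le C_1(s-h(t))^{-N}
$$
for all $t\in[\frac17,\frac13]$ and all $s\in[s_0,2]$ with $s>h(t)$.
\end{proposition}

\begin{proof}
Choose an integer $\nu\ge2$ such that $\eta=1/\nu$ satisfies $C_0\eta^{s_0/2}\le\frac12$. Let $\cR^*$ be the family of finite compositions of maps from $\cR_t(\eta)$, including the identity. By \eqref{eq:ZR}, $Z_s(\cR^*)\le2$.

Partition $[\frac17,\frac12]$ into intervals $V_1,\ldots,V_\nu$ of length at most $\eta/2$, and let $U_i$ be the closed $\eta/4$-neighbourhood of $V_i$. Let $\cE$ be the finite family of maps $T_{\ba}$ with $q(T_{\ba})<6/\eta$, including the identity, and put
$$
\cH=\Big(\cE\cup\bigcup_{i=1}^{\nu}\cG_t(U_i)\Big)\circ\cE.
$$
By Lemma~\ref{lem:loops} and \eqref{eq:zeta}, $Z_s(\cH)\le C_2(s-h(t))^{-3}$, where $C_2$ depends only on $s_0$. It is therefore enough to show that
\begin{equation}\label{eq:decomp}
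\cF_t\subseteq(\cH\circ\cR^*)^{\nu+1},
\end{equation}
where the power denotes repeated composition.

Take a $t$-path $x_0,\ldots,x_n$. We cut it into pieces from right to left, starting with $k=n$. If $q_{0,k}<1/\eta$, then $f_{0,k}\in\cH$ and we stop. Otherwise let $k'<k$ be the largest index with $q_{k',k}\ge1/\eta$. Then $q_{k',k}<6/\eta$, and there are two cases.

\emph{Case 1: $q_{j,k'}(x_j-t)<\eta$ for some $j\le k'$.} Then $q_{j,k}(x_j-t)<6$, so $f_{j,k}\in\cR_t(\eta)$ by \eqref{eq:inR}. We continue with $j$ in place of $k$.

\emph{Case 2: $q_{l,k'}(x_l-t)\ge\eta$ for all $l\le k'$.} Let $V_i$ contain $x_{k'}$, and let $j$ be the smallest index with $x_j\in V_i$. For $y\in U_i$ and $l\le k'$ we have
$$
|f_{l,k'}(y)-x_l|\le\frac{\eta}{q_{l,k'}}\le x_l-t.
$$
Thus $f_{l,k'}(U_i)\subseteq[t,\infty)$. If $q_{j,k'}\ge4$, then also $f_{j,k'}(U_i)\subseteq U_i$, and so $f_{j,k'}\in\cG_t(U_i)$. If $q_{j,k'}<4$, then $f_{j,k'}\in\cE$. Either way $f_{j,k}=f_{j,k'}\circ f_{k',k}\in\cH$, and we continue with $j$ in place of $k$.

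In Case 2, no term before $x_j$ lies in $V_i$. So this case occurs at most once for each $i$, and \eqref{eq:decomp} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Proposition~\ref{prop:Z}, $Z_s(\cF_t)<\infty$ for every $s\in(h(t),2]$. So the three dimensions in \eqref{eq:box} are equal.

To prove \eqref{eq:holder}, put $\delta=t'-t$ and $\cA=\cF_{t'}\circ\{\mathrm{id},T_2,\ldots,T_6\}$. This time we read a finite $t$-path from left to right. The piece up to the first index $j$ with $x_j<t'$ has its map in $\cA$. Let $k$ be the first index with $q_{j,k}\ge1/\delta$. Then $q_{j,k}(x_j-t)<6$, so $f_{j,k}\in\cR_t(\delta)$ by \eqref{eq:inR}. We repeat this from $x_k$ until the path ends, and obtain
$$
\cF_t\subseteq\bigcup_{n\ge0}(\cA\circ\cR_t(\delta))^n\circ\cA\circ\cE',
$$
where $\cE'$ is the finite family of maps $T_{\ba}$ with $q(T_{\ba})<1/\delta$.

We may assume $h(t)>h(t')$. Put $s_0=\varepsilon/2$ and $s=(h(t)+h(t'))/2\ge s_0$. As $s<h(t)$, \eqref{eq:box} gives $Z_s(\cF_t)=\infty$. As $s>h(t')$, the sum $Z_s(\cA)$ is finite. The last inclusion, Proposition~\ref{prop:Z} and \eqref{eq:ZR} now imply
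$$
1\le Z_s(\cA)Z_s(\cR_t(\delta))\le6C_0C_1\left(\frac{h(t)-h(t')}{2}\right)^{-N}\delta^{s_0/2}.
$$
This is \eqref{eq:holder} with $\theta=s_0/(2N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
We need the following facts from \cite[Section 5]{BFS}. Let $M^{(1)}=(2)$, $M^{(2)}=(3)$ and $M^{(n)}=M^{(n-1)}M^{(n-2)}M^{(n-2)}$. The word $M^{(n)}$ has length $l_n=(2^n-(-1)^n)/3$. The fixed points $\lambda_n$ of $T_{M^{(n)}}$ decrease strictly to $\lambda_0$, and the periodic path with period $M^{(n)}$ is a $\lambda_n$-path. Letting $n\to\infty$, we see that the path of the limit sequence $\underline M=\lim M^{(n)}$ is a $\lambda_0$-path.

The sequence $\underline M$ begins with
$$
M^{(n+3)}=M^{(n+1)}M^{(n)}M^{(n)}M^{(n+1)}M^{(n+1)},
$$
which contains all four ordered pairs of the words $M^{(n)}$ and $M^{(n+1)}$. Hence, in any infinite concatenation of these two words, every block of $l_n$ consecutive digits occurs in $\underline M$. Since $l_n\ge2^{n-2}$, the path of such a concatenation is a $t$-path for $t=\lambda_0-2^{-2^{n-2}}>\frac17$.

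So $K_t$ contains the attractor of $T_{M^{(n)}M^{(n+1)}}$ and $T_{M^{(n+1)}M^{(n)}}$. These two maps are different, because commuting contractions have the same fixed point, whereas $\lambda_n\ne\lambda_{n+1}$. They have the same orientation and the same $q\le3^{l_n+l_{n+1}}=3^{2^n}$. Thus Theorem~\ref{thm:dim} gives $h(t)\ge\frac{\log2}{2^n\log3}\ge2^{-n-1}$.
\end{proof}

\section{\bf Gaps and the Freiman-like constant}

Near $\frac17$ it is convenient to use the coordinate $u=7x-1$. Then $I$ becomes $[0,2]$, and the digit $m$ acts by $u\mapsto6-m-mu$. For $t>\frac17$, an infinite $t$-path stays in $0<u<2$. This leaves only the following steps:
\begin{equation}\label{eq:steps}
\begin{array}{llcll}
\text{digit }2:\ u\mapsto4-2u&\text{for }1<u<2,&\quad&\text{digit }3:\ u\mapsto3-3u&\text{for }\frac13<u<1,\\[3pt]
\text{digit }4:\ u\mapsto2-4u&\text{for }0<u<\frac12,&&\text{digit }5:\ u\mapsto1-5u&\text{for }0<u<\frac15.
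\end{array}
\end{equation}
There are two choices on $(0,\frac15)\cup(\frac13,\frac12)$, there is none at $u=1$, and elsewhere the digit is forced. The digits $4,2$ in succession multiply $u$ by $8$, and the digits $5,3$ multiply it by $15$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}\eqref{it:point}]
By Lemma~\ref{lem:basic}\eqref{it:nec}, it suffices to show that no infinite sequence of the steps \eqref{eq:steps} starts at $u=19/(9\cdot2^{17})$. Table~\ref{tab} lists all possibilities. For each value $u$ in the first column and each digit available at $u$, it gives a word which begins with this digit and continues with forced digits only, together with the value reached. For example, the last row records
$$
\tfrac38\xrightarrow{3}\tfrac{15}{8}\xrightarrow{2}\tfrac14\xrightarrow{4}1\qquad\text{and}\qquad\tfrac38\xrightarrow{4}\tfrac12\xrightarrow{3}\tfrac32\xrightarrow{2}1.
$$
Each value reached is equal to $1$, or occurs in the first column of a later row, or occurs in the same row with a smaller $j$. Hence every sequence of steps arrives at $u=1$, where it cannot be continued.
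\end{proof}

\begin{table}[ht]
\small
$$
\begin{array}{l|ll|ll}
u&\text{word}&\text{value reached}&\text{word}&\text{value reached}\\ \hline
19/(9\cdot2^j),\ j=17,14,11,8&42&19/(9\cdot2^{j-3})&53&95/(3\cdot2^j)\\
95/(3\cdot2^j),\ j=17,14,11&42&95/(3\cdot2^{j-3})&53&475/2^j\\
475/2^j,\ j=17,14&42&475/2^{j-3}&53&7125/2^j\\
7125/2^{17}&42&7125/2^{14}&5333222222233&21/1024\\
7125/2^{14}&443&129/1024&32322334223322&13/32\\
475/2^{11}&42243&15/32&&\\
19/288&4232223&1&533&1/32\\
95/768&423&1/32&5&293/768\\
293/768&4&91/192&3243&15/32\\
91/192&4&5/48&323&15/32\\
5/48&42332&1&5&23/48\\
23/48&4&1/12&323&3/8\\
1/12&423&1&5322&1\\
129/1024&4222&1/32&5&379/1024\\
379/1024&43222&15/32&32422&15/32\\
21/1024&42&21/128&534333422&7/16\\
21/128&422222&1&5&23/128\\
23/128&4222232&1&5&13/128\\
13/128&42332222&1&5&63/128\\
63/128&4&1/32&323&9/64\\
9/64&422232&1&54332222&1\\
1/32&424&1&53&15/32\\
15/32&4&1/8&32332222&1\\
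13/32&4&3/8&32&7/16\\
7/16&44&1&3232232&1\\
1/8&42&1&5&3/8\\
3/8&432&1&324&1
\end{array}
$$
\caption{All continuations from $u=19/(9\cdot2^{17})$. Digits are applied from left to right.}\label{tab}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:gap}\eqref{it:nowhere}]
The numbers $p/(7\cdot2^j)$ with $7\nmid p$ are dense, and $\cL$ is closed. So it is enough to show that none of these numbers starts an infinite $\frac7{46}$-path. Suppose that $(x_k)$ is such a path. Its digits are at most $5$, so the reduced denominator of $x_k$ is $7\cdot2^{j_k}$ with $j_k$ non-increasing.

If $j_k=0$, then $x_k$ and $x_{k+1}$ are multiples of $\frac17$ in $(\frac17,\frac37)$. Both would equal $\frac27$, which is impossible. So $j_k>0$ for all $k$. Every even digit then decreases $j_k$, and hence from some point on all digits are $3$ or $5$. From that point on $\frac7{46}<x_k\le\frac13(1-\frac7{46})=\frac{13}{46}$. The digit $3$ can therefore be applied only to terms which are at least $\frac13(1-\frac{13}{46})=\frac{11}{46}$, while the digit $5$ produces a term smaller than $1-\frac{35}{46}=\frac{11}{46}$. So $3$ cannot follow $5$, and the digits are eventually constant. But then $x_k=\frac14$ or $x_k=\frac16$ for large $k$, contradicting the form of the denominators.
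\end{proof}

The next lemma is a partial converse of Lemma~\ref{lem:basic}\eqref{it:nec}. It will be used again in Section~\ref{sec:density}.

\begin{lemma}\label{lem:transfer}
For every $t\in(\frac17,\frac13]$ there is $t'\in(\frac17,t)$ with the following property. If $x\in(\frac17,t')$ and a finite $x$-path leads from $x$ to a point of $K_t$, then $x\in\cL$.
\end{lemma}

\begin{proof}
Put $\eta=(t-\frac17)/2$ and fix $n$ with $2^{-n}\le\eta$. For $\bw\in\{2,3,4\}^n$, the path with digits $\bw$ from $T_{\bw}(\frac13)$ to $\frac13$ lies in the interior of $I$. Choose $t'\in(\frac17,\frac17+\eta)$ smaller than all terms of these finitely many paths.

Let $x$ be as in the statement. There are an infinite $x$-path $x=x_0,x_1,\ldots$ with digits $a_1,a_2,\ldots$, and an index $k_0$ such that $x_k\ge t$ for $k\ge k_0$. Let $N>k_0$ be large. By \eqref{eq:I}, $x_N\in T_{\bw}(I)$ for some $\bw\in\{2,3,4\}^n$. Consider the finite path $(x'_k)$ which ends at $x$ and has the digits
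$$
a_1,\ldots,a_N,\ \bw,\ \underbrace{2,\ldots,2}_{N}.
$$
Its last $N+1$ terms are the points $T_2^i(x)$, $0\le i\le N$. These are at least $x$, since $|T_2^i(x)-\frac13|=2^{-i}(\frac13-x)$. As $T_2^N(x)\to\frac13$, the terms along $\bw$ exceed $t'$ when $N$ is large. Finally, $x'_N\in T_{\bw}(I)$, so $|x'_k-x_k|\le2^{k-N}\eta$ for $k\le N$. This gives $x'_k\ge t-\eta>x$ for $k_0\le k\le N$, and $x'_k\ge x-2^{k_0-N}$ for $k<k_0$, and also $|x'_0-x|\le2^{-N}$. Letting $N\to\infty$, we conclude by Lemma~\ref{lem:basic}\eqref{it:closing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}\eqref{it:dich}]
Let $V\subseteq\cL\cap(\frac17,\frac13]$ be a non-degenerate compact interval. By Lemma~\ref{lem:basic}\eqref{it:nec}, $T_{(4,2,4,2)}(V)\subseteq K_t$ for some $t>\frac17$. In the coordinate $u$, this image is an interval $[u_1,u_2]\subseteq(0,\frac1{32}]$. Since $\log8/\log15$ is irrational, the ratios of consecutive elements of $\{8^a15^b:a,b\in\ZZ_{\ge0}\}$ tend to $1$, see \cite[Part IV]{Furstenberg}. So for every sufficiently small $u>0$ there are $a,b$ with $8^a15^bu\in[u_1,u_2]$.

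Starting from $u$, apply the word $(4,2)$ $a$ times and then the word $(5,3)$ $b$ times. The terms of even index increase from $u$ to $8^a15^bu$, and the terms of odd index are at least $\frac{27}{32}$. Thus Lemma~\ref{lem:transfer} shows that $(1+u)/7\in\cL$ for all sufficiently small $u>0$.
\end{proof}

\section{\bf Density of the spectrum at $7/4$}\label{sec:density}

Theorem~\ref{thm:density} follows from Lemma~\ref{lem:transfer} and the next statement.

\begin{proposition}\label{prop:full}
We have $\lambda(I\setminus K_t)\to0$ as $t\searrow\frac17$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The map $F=T_{(4,2)}$ is increasing, has ratio $\frac18$ and fixes $\frac17$. Fix $t\in(\frac17,\frac13]$. If $k\ge1$ and $x\in F^k(K_t)$, then $k$ copies of the word $(4,2)$ give an $x$-path from $x$ to $K_t$. So $F^k(K_t)\subseteq\cL$ for all large $k$, by Lemma~\ref{lem:transfer}. Given a small $r>0$, choose $k$ with $\frac27\,8^{-k-1}<r\le\frac27\,8^{-k}$. Then $[\frac17,\frac17+r]\subseteq F^k(I)$, and
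$$
\lambda\left(\left[\tfrac17,\tfrac17+r\right]\setminus\cL\right)\le8^{-k}\lambda(I\setminus K_t)\le28\,r\,\lambda(I\setminus K_t).
$$
Since $t$ is arbitrary, Proposition~\ref{prop:full} completes the proof.
\end{proof}

The rest of the section is devoted to Proposition~\ref{prop:full}. Let $x$ be a uniformly distributed point of $[0,1]$; we may assume that it is irrational. For a \emph{site} $z=(a,b)\in\ZZ_{\ge0}^2$ put
$$
X_z=\|2^a3^bx\|,
$$
where $\|\cdot\|$ is the distance to the nearest integer. Each $X_z$ is uniformly distributed in $J$. We write $|\cdot|$ for the $\ell^1$-norm on $\ZZ^2$, and $\Delta(n)=\{z\in\ZZ_{\ge0}^2:|z|\le n\}$.

A \emph{walk} is a sequence of sites joined by steps of the following two types:
\begin{itemize}
\item from $z$ to $z+(1,0)$, allowed if $X_z\in(\frac17,\frac3{14})\cup(\frac27,\frac37)$;
\item from $z$ to $z+(0,1)$, allowed if $X_z\in(\frac4{21},\frac27)$.
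\end{itemize}
The \emph{rise} of a walk is the number of its vertical steps. A \emph{$t$-walk} is a walk with $X_z\ge t$ at all of its sites.

A vertical step changes the value $X$ to $1-3X$, and a horizontal step with $X\in(\frac27,\frac37)$ changes it to $1-2X$. A horizontal step with $X\in(\frac17,\frac3{14})$ changes it to $2X\in(\frac27,\frac37)$; the next step must then be horizontal, and it leads to $1-4X$. So the values along a walk stay in $I$, and
\begin{equation}\label{eq:walk}
\text{if $x\in I$ and an infinite $t$-walk starts at $(0,0)$, then $x\in K_t$.}
\end{equation}

At least one step is allowed at each site with $X_z\in I$. The \emph{low rule} takes the horizontal step whenever it is allowed, and the \emph{high rule} takes the vertical step whenever it is allowed. These rules lead in different directions, which will let us steer around obstacles.

\begin{lemma}\label{lem:rules}
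There are $C,c>0$ such that for all $z$ and $L$, conditionally on $X_z\in I$, the following holds with probability at least $1-Ce^{-cL}$. In $L$ steps from $z$, the low rule has rise at most $0.21L$ and the high rule has rise at least $0.28L$.
\end{lemma}

\begin{proof}
For the low rule, divide $I$ into four equal intervals, numbered from left to right. One step maps each of them affinely onto a union of such intervals:
$$
1\to\{3,4\},\quad2\to\{1,2,3\},\quad3\to\{3,4\},\quad4\to\{1,2\}.
$$
Thus the intervals visited form an irreducible Markov chain, in which the listed successors of a state are equally likely. Its stationary vector is $\frac1{15}(3,3,5,4)$. The vertical steps are taken in state $2$, which has stationary probability $\frac15<0.21$.

For the high rule, divide $I$ into six equal intervals. Now
$$
1\to\{4,5\},\quad2\to\{4,5,6\},\quad3\to\{1,2,3\},\quad4\to\{5,6\},\quad5\to\{3,4\},\quad6\to\{1,2\},
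$$
and the stationary vector is $\frac1{93}(12,12,15,20,20,14)$. The vertical steps are taken in states $2$ and $3$, which have total stationary probability $\frac9{31}>0.28$.

In an irreducible finite Markov chain, the probability that the frequency of a set of states in $L$ steps differs from its stationary probability by a fixed amount is exponentially small in $L$, see \cite[Section 3.1]{DZ}. The lemma follows.
\end{proof}

Let $L_0$ be a large integer, and define
$$
t=\tfrac17+L_0^{-17},\qquad R_k=\lfloor\sqrt{L_k}\rfloor,\qquad L_{k+1}=R_kL_k,\qquad\varepsilon_k=\sum_{j<k}\frac{10^5}{R_j}.
$$
We take $L_0$ so large that $\varepsilon_k\le0.01$ for all $k$. In particular, $R_k\ge10^7$.

Call a site $z$ \emph{$0$-bad} if $X_z\in I$, and either the conclusion of Lemma~\ref{lem:rules} fails at $z$ for $L=L_0$, or $X_{z'}\in[\frac17,t)$ for some $z'\in z+\Delta(L_0)$. Call $z$ \emph{$(k+1)$-bad} if $z+\Delta(2L_{k+1})$ contains two $k$-bad sites at distance more than $11L_k$.

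\begin{lemma}\label{lem:bad}
If $L_0$ is large enough, then for every $k\ge0$ each site is $k$-bad with probability at most $L_k^{-14}$.
\end{lemma}

\begin{proof}
There is a set $E_k\subseteq\mathbb R/\ZZ$ such that $(a,b)$ is $k$-bad if and only if $2^a3^bx\in E_k$. So the probability in question is $p_k=\lambda(E_k)$. By Lemma~\ref{lem:rules},
$$
p_0\le Ce^{-cL_0}+2(L_0+1)^2L_0^{-17}\le L_0^{-14}.
$$

Whether the origin is $k$-bad depends only on the positions of the values $X_z$, $z\in\Delta(3L_k)$, relative to the six numbers $\frac17,t,\frac4{21},\frac3{14},\frac27,\frac37$. Hence, up to a null set, $E_k$ is a union of arcs with at most
$$
12\sum_{a+b\le3L_k}2^a3^b\le54\cdot27^{L_k}\le2^{5L_k}
$$
endpoints. The Fourier coefficients $e(n)$ of its indicator function therefore satisfy $|e(n)|\le2^{5L_k}/(2\pi|n|)$ for $n\ne0$.

For two sites $z=(a,b)$ and $z'=(a',b')$, write $2^{a-a'}3^{b-b'}=r/r'$ in lowest terms. Then $rr'\ge2^{|z-z'|}$. By Parseval's identity, the probability that both sites are $k$-bad equals
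$$
\sum_{n\in\ZZ}e(nr')\overline{e(nr)}\le p_k^2+\frac{2^{10L_k}}{12rr'}\le p_k^2+2^{10L_k-|z-z'|}.
$$
There are at most $(3L_{k+1})^4\le81L_k^6$ pairs of sites in $\Delta(2L_{k+1})$. So, by induction,
$$
p_{k+1}\le81L_k^6\left(L_k^{-28}+2^{-L_k}\right)\le L_k^{-21}\le L_{k+1}^{-14}.\qedhere
$$
\end{proof}

For $k\ge-1$, call a site $z$ \emph{$k$-safe} if $X_z\in[t,\frac37]$ and, for each $0\le j\le k$, there is no $j$-bad site in $z+\Delta(1000L_j)$.

\begin{lemma}\label{lem:steer}
Let $k\ge0$, and let $z$ be $(k-1)$-safe and not $k$-bad. Then there are two $t$-walks of $L_k$ steps from $z$ to $(k-1)$-safe sites: a low one with rise at most $(0.21+\varepsilon_k)L_k$, and a high one with rise at least $(0.28-\varepsilon_k)L_k$.
\end{lemma}

\begin{proof}
For $k=0$ the two rules give such walks. Assume the statement for $k$, and call the walks it provides \emph{low moves} and \emph{high moves}. Put $\ell=L_k$ and $R=R_k$. A low move has rise at most $0.22\ell$, and a high move has rise at least $0.27\ell$.

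Let $z$ be $k$-safe and not $(k+1)$-bad. The set $S$ of $k$-bad sites in $z+\Delta(2L_{k+1})$ has diameter at most $11\ell$. We will make $R$ moves, through sites $z=z_0,z_1,\ldots,z_R$. Both types of move are available at $z_i$ provided that $z_i\notin S$. The last site is $k$-safe provided that
\begin{equation}\label{eq:end}
(z_R+\Delta(1000\ell))\cap S=\emptyset.
\end{equation}
Prescribe one of the two types. Since every move has rise between $0$ and $\ell$, and $\varepsilon_{k+1}=\varepsilon_k+10^5/R$, it suffices to meet these conditions using at most $10^5$ moves of the other type. This is trivial if $S=\emptyset$.

Otherwise fix $\beta\in S$, and put $n=\lfloor|\beta-z|/\ell\rfloor$ and $m=\min\{n,10^5\}$. As $z$ is $k$-safe, $m\ge1000$. We use the prescribed type for all moves except those starting at $z_i$ with $n-m\le i<n$. If there are any such moves, let $H$ be the second coordinate of $\beta-z_{n-m}$. We take all of them high if $H\le0.245\,m\ell$, and all of them low otherwise.

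Suppose that $z_i$ has been constructed. Since $|z_i-z|=i\ell$, we have
\begin{equation}\label{eq:d1}
|z_i-\beta|\ge(|i-n|-1)\ell.
\end{equation}
Now let $i>n-m$. In the high case, the rise from $z_{n-m}$ to $z_i$ is at least $(0.27m-|i-n|)\ell$. In the low case, it is at most $(0.22m+|i-n|)\ell$. Comparing this with $H$, in both cases we get
\begin{equation}\label{eq:d2}
|z_i-\beta|\ge\left(\frac m{40}-|i-n|\right)\ell.
\end{equation}
Using \eqref{eq:d1} for $i\le n-m$, and the average of \eqref{eq:d1} and \eqref{eq:d2} for $i>n-m$, we obtain
$$
|z_i-\beta|\ge\left(\frac m{80}-\frac12\right)\ell\ge12\ell.
$$
So $z_i\notin S$, and the construction can be continued up to $z_R$.

If $m=10^5$, the last estimate gives $|z_R-\beta|>1011\ell$, which implies \eqref{eq:end}. If $m<10^5$, then $n<10^5$, so every site of $S$ is within distance $(10^5+11)\ell<R\ell$ of $z$. Again \eqref{eq:end} holds.
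\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Let $x\in I$ be irrational, and suppose that for every $k\ge0$ there is no $k$-bad site in $\Delta(1000L_k)$. Then $x\ge t$, because the origin is not $0$-bad, and so the origin is $k$-safe for all $k$. By Lemma~\ref{lem:steer}, arbitrarily long $t$-walks start at the origin. By K\"onig's lemma there is an infinite one, and $x\in K_t$ by \eqref{eq:walk}. Thus Lemma~\ref{lem:bad} gives
$$
\lambda(I\setminus K_t)\le\sum_{k\ge0}(1001L_k)^2L_k^{-14}.
$$
The right-hand side tends to $0$ as $L_0\to\infty$. Since $K_t$ grows as $t$ decreases, the proposition follows.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:null}}

\begin{proof}
By Lemma~\ref{lem:basic}\eqref{it:nec}, it is enough to bound the dimension of the set of irrational points of $K_{10/61}$. Consider an infinite $\frac{10}{61}$-path with irrational terms. Its digits are at most $5$ and are not eventually constant. In this proof we omit the commas in words, and $m^{[k]}$ denotes $k$ copies of the digit $m$.

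Put $y_k=61x_k$, so that $y_k=61-a_ky_{k-1}$ and $10<y_k<25.5$. The digit $2$ can be applied only to $y>17.75$, the digit $3$ only to $11.8<y<17$, and the digits $4$ and $5$ only to $y<12.75$. On the other hand, the value reached after certain words is restricted, and this restricts the next digit:
$$
\begin{array}{l|cccccc}
\text{word}&4&42&4222&42223&5&54\\ \hline
\text{value reached}&<21&>19&>15&<16&<11&>17\\
\text{next digit}&\text{any}&2&2,3&3,4,5&4,5&2
\end{array}
$$
Let $W$ consist of the words $422$, $42223$ and $4\,2^{[k]}$ with $k\ge4$. By the table, after an initial run of $2$'s the sequence of digits is a concatenation of the following \emph{blocks}:
$$
3\,2^{[k]}\ \ (k\ge0),\qquad4,\qquad\bw\ \ (\bw\in W),\qquad5^{[j]}\bw\ \ (j\ge1,\ \bw\in W).
$$
Give a word $\ba$ the weight $1/q(T_{\ba})$. The total weight of $W$ is $\frac1{16}+\frac1{96}+\frac1{32}=\frac5{48}$. So the blocks beginning with $3$, $4$ and $5$ have total weights $\frac23$, $\frac{17}{48}$ and $\frac5{192}$, respectively. The sum exceeds $1$, but we can use the exact overlap
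$$
T_{324}(x)=T_{432}(x)=\frac{5-x}{24}.
$$
If the block $32$ is followed by a block $4\bv$, replace $324\bv$ by $432\bv$. This is again a concatenation of blocks, and it gives the same map. The replacement preserves the length of a word and increases it lexicographically, so it can be made only finitely often. Hence every finite concatenation of blocks gives the same map as one in which the block $32$ is never followed by a block beginning with $4$.

Apart from a final run of blocks $32$, a concatenation of the latter type splits into \emph{groups}. A group is either a block beginning with $4$, or a possibly empty run of blocks $32$ followed by a different block beginning with $3$ or $5$. The total weight of the groups is
$$
\frac{17}{48}+\frac65\left(\frac23-\frac16+\frac5{192}\right)=\frac{473}{480}<1.
$$
All the series involved are geometric, so for some $s<1$ the $s$th powers of the weights of the groups still have sum less than $1$. Let $\cB$ be the family of maps $T_{\ba}$, where $\ba$ is a run of $2$'s followed by finitely many blocks. We have shown that $Z_s(\cB)<\infty$. Every irrational point of $K_{10/61}$ lies in $f(J)$ for infinitely many $f\in\cB$, so these points form a set of zero $s$-dimensional Hausdorff measure. Therefore $h(\frac{10}{61})\le s<1$.
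\end{proof}

\end{document}
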